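# Graph subgroups and generalized orbifold Euler characteristics of symmetric orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tamanoi computed the generating functions of two orbifold Euler characteristics, attached to an arbitrary group $\Gamma$, for the symmetric products of a global quotient $M/G$. One is an exponential and the other is an infinite product. We give a short proof of both formulae using the subgroups of $\Gamma\times G$ that meet $G$ trivially. The exponential formula comes from following the orbit of one point, and the product formula is the exponential formula for $\Gamma\times\mathbb Z$. The proof needs no classification of homomorphisms into wreath products up to conjugacy, no description of their centralizers, and no appeal to Macdonald's formula.

**AMS Classification** 55N91; 57S17, 20E22, 05A15

**Keywords** Generating function, graph subgroup, orbifold Euler characteristic, symmetric product, wreath product

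## 1 Introduction and summary of results

Fix a closed smooth manifold $M$ with a smooth left action of a finite group $G$. Extending the orbifold Euler characteristic of string theory [2], Tamanoi [16] attached two numbers to $(M;G)$ for each group $\Gamma$:

$$
\chi^{\rm orb}_\Gamma(M;G)=\sum_{[\phi]}\frac{\chi(M^{\langle\phi\rangle})}{|C(\phi)|},
\qquad
\chi_\Gamma(M;G)=\sum_{[\phi]}\chi\bigl(M^{\langle\phi\rangle}/C(\phi)\bigr).
\tag{1-1}
$$

The sums are indexed by the conjugacy classes $[\phi]\in{\rm Hom}(\Gamma,G)/G$. We write $M^{\langle\phi\rangle}$ for the fixed set of the image of $\phi$, and $C(\phi)$ for the centralizer of that image.

A third number depends on a subgroup $H\subset\Gamma$ of finite index. For a homomorphism $\rho:H\to G$, let $P_\rho$ be the quotient of $\Gamma\times G$ by the relations $[uh,g]=[u,\rho(h)g]$, $h\in H$. It has a left $\Gamma$-action and a right $G$-action, and ${\rm Aut}_{\Gamma\text{-}G}(P_\rho)$ denotes the group of bijections commuting with both. This group acts by composition on the maps $\alpha:P_\rho\to M$ satisfying $\alpha(upg)=g^{-1}\alpha(p)$. Evaluation at $[1,1]$ identifies the space of such maps with $M^{\langle\rho\rangle}$. Put

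$$
\chi_{[\Gamma/H]}(M;G)=\sum_{[\rho]\in{\rm Hom}(H,G)/(N_\Gamma(H)\times G)}
\chi\bigl(M^{\langle\rho\rangle}/{\rm Aut}_{\Gamma\text{-}G}(P_\rho)\bigr),
\tag{1-2}
$$

where the normalizer $N_\Gamma(H)$ and $G$ act on ${\rm Hom}(H,G)$ by conjugation.

The $n$-th symmetric orbifold is given by the action of the wreath product $G_n=G\wr\mathfrak S_n$ on $M^n$:

$$
(g_1,\dots,g_n;\sigma)(x_1,\dots,x_n)=(g_1x_{\sigma^{-1}(1)},\dots,g_nx_{\sigma^{-1}(n)}).
$$

For $n=0$ this is the trivial group acting on a point. Our aim is a simple proof of the main theorem of [16], which is Theorem C there.

**Theorem A** (Tamanoi). *For every group $\Gamma$,*

$$
\sum_{n\ge0}q^n\chi^{\rm orb}_\Gamma(M^n;G_n)
=\exp\Bigl[\sum_H\frac{q^{|\Gamma/H|}}{|\Gamma/H|}\,\chi^{\rm orb}_H(M;G)\Bigr],
\tag{1-3}
$$

$$
\sum_{n\ge0}q^n\chi_\Gamma(M^n;G_n)
=\prod_{[H]}\bigl(1-q^{|\Gamma/H|}\bigr)^{-\chi_{[\Gamma/H]}(M;G)}.
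\tag{1-4}
$$

*The sum is indexed by the finite index subgroups $H$ of $\Gamma$, and the product by their conjugacy classes.*

The coefficients of $q^n$ on the left are defined when ${\rm Hom}(\Gamma,G_n)$ is finite, as is tacitly assumed in [16]. This holds for all $n$ if $\Gamma$ is finitely generated or is a finite product of copies of the $p$-adic integers. If it holds only for $n\le N$, all our statements and proofs are to be read modulo $q^{N+1}$. Nothing else is required of $\Gamma$.

We work in the group $\Pi=\Gamma\times G$, which acts on $M$ through its projection to $G$. Call $L\subset\Pi$ a *graph subgroup* if it has finite index and $L\cap G=1$. For such a subgroup, put

$$
d(L)=|\Pi/L|\,/\,|G|,\qquad W(L)=N_\Pi(L)/L .
$$

We prove the following form of the theorem [Theorem 3-2, Theorem 4-2]. Theorem A results from grouping its terms according to the image of $L$ in $\Gamma$.

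**Theorem B** (Generating functions in terms of graph subgroups). *With $L$ ranging over the graph subgroups of $\Pi$, and $[L]$ over their conjugacy classes,*

$$
\sum_{n\ge0}q^n\chi^{\rm orb}_\Gamma(M^n;G_n)=\exp\Bigl[\sum_L\frac{\chi(M^L)}{|\Pi/L|}\,q^{d(L)}\Bigr],
\tag{1-5}
$$

$$
\sum_{n\ge0}q^n\chi_\Gamma(M^n;G_n)=\prod_{[L]}\bigl(1-q^{d(L)}\bigr)^{-\chi(M^L/W(L))}.
\tag{1-6}
$$

Several cases of (1-4) preceded [16]. Macdonald [8] treated trivial $\Gamma$. For $\Gamma=\mathbb Z$, Hirzebruch and Höfer [5] treated trivial $G$ and Wang [18] general $G$. For $\Gamma=\mathbb Z^d$, the corresponding results are those of Bryan and Fulman [1] and Tamanoi [15].

The general proof in [16] classifies the homomorphisms $\Gamma\to G_n$ up to conjugacy by means of equivariant principal bundles. It then decomposes their centralizers into products of wreath products and, for (1-4), applies Macdonald's formula to each factor. The later proofs of (1-4) known to us, by Tamanoi [17] and by Farsi and Seaton [3], rest on the same decomposition. That decomposition also applies to other invariants and to infinite $G$, which we do not consider.

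There are already counting approaches to (1-3). When $M$ is a point, the formula appears in Müller [10] and Takegahara [14], and [14] contains that case of our recurrence (3-1). Ohmoto [11] proved a Chern class version by counting homomorphisms into wreath products of isotropy groups. Farsi and Seaton [3] also derived (1-3) from a variant of the Dress–Müller theory of decomposable functors.

The tools we use are old, and we prove what we need of them. Following the orbit of one point is M. Hall's method [4]. Graph subgroups are standard in the theory of equivariant bundles [7], and they occur as stabilizers in Sections 3 and 4 of [16]. Lemma 2-1 and the description of $G_n$ as an automorphism group are also in [16]. The comparison of $\Gamma$ with $\Gamma\times\mathbb Z$ appears, for $M$ a point, in [13, Exercise 5.13] when $G$ is trivial, and in [16, Proposition 6-8] for general $G$, where Lemma 4-1 is used for $\Gamma$.

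What we add is to apply both Hall's method and Lemma 4-1 to $\Pi$ instead of $\Gamma$. The homomorphism $\rho$ is then part of the subgroup $L$ and needs no separate bookkeeping. The passage from the exponential to the product becomes a single average over $W(L)$.

Section 2 contains the preliminaries. Sections 3 and 4 prove the exponential formula and the product formula. Section 5, which is not part of the proof, recovers the principal special cases in [16].

## 2 Orbifold invariants and graph subgroups

Manifolds may have components of different dimensions, so fixed sets of finite group actions on closed manifolds are again closed manifolds. From topology we use only the multiplicativity of $\chi$ and the classical averaging formula for a finite group $Q$ acting smoothly on a closed manifold $X$:

$$
\chi(X/Q)=\frac1{|Q|}\sum_{w\in Q}\chi(X^w).
\tag{2-1}
$$

To recall the reason, take an equivariant triangulation [6], subdivided so that an element preserving a simplex fixes it pointwise. Then (2-1) is the alternating sum of Burnside's orbit counts for the simplices of each dimension.

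**Lemma 2-1.** *For any finite group $G$ and any closed $G$-manifold $M$,*

$$
\chi^{\rm orb}_\Gamma(M;G)=\frac1{|G|}\sum_{\phi:\Gamma\to G}\chi(M^{\langle\phi\rangle}),
\qquad
\chi_\Gamma(M;G)=\chi^{\rm orb}_{\Gamma\times\mathbb Z}(M;G).
$$

**Proof.** The first identity holds because $\phi$ has $|G|/|C(\phi)|$ conjugates. A homomorphism $\Gamma\times\mathbb Z\to G$ is a pair $(\phi,c)$ with $c\in C(\phi)$. So the first identity and (2-1) give

$$
\chi^{\rm orb}_{\Gamma\times\mathbb Z}(M;G)
=\frac1{|G|}\sum_\phi\sum_{c\in C(\phi)}\chi\bigl((M^{\langle\phi\rangle})^c\bigr)
=\sum_\phi\frac{|C(\phi)|}{|G|}\,\chi\bigl(M^{\langle\phi\rangle}/C(\phi)\bigr)
=\chi_\Gamma(M;G).\qquad\square
$$

A subgroup of $\Pi$ meets $G$ trivially exactly when it projects injectively to $\Gamma$. Hence the graph subgroups are precisely the subgroups

$$
L_\rho=\{(h,\rho(h))\mid h\in H\},
$$

one for each subgroup $H\subset\Gamma$ of finite index and each homomorphism $\rho:H\to G$. For these,

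$$
d(L_\rho)=|\Gamma/H|,\qquad M^{L_\rho}=M^{\langle\rho\rangle}.
\tag{2-2}
$$

Since $G$ is normal in $\Pi$, it meets every conjugate of a graph subgroup $L$ trivially. Thus $G$ acts freely on $\Pi/L$, with $d(L)$ orbits.

## 3 Homomorphisms into wreath products: the exponential formula

Write $a_n=\chi^{\rm orb}_\Gamma(M^n;G_n)$, so that $a_0=1$.

**Proposition 3-1.** *For $n\ge1$,*

$$
n\,a_n=\frac1{|G|}\sum_{d(L)\le n}\chi(M^L)\,a_{n-d(L)},
\tag{3-1}
$$

*where $L$ ranges over graph subgroups of $\Pi$.*

**Proof.** Let $P$ be any free left $G$-set with $n$ orbits, and choose orbit representatives $p_1,\dots,p_n$. Evaluation at these points identifies ${\rm Map}_G(P,M)$ with $M^n$. We identify $G_n$ with ${\rm Aut}_G(P)$ by letting $(g_1,\dots,g_n;\sigma)$ send $p_i$ to $g_{\sigma(i)}^{-1}p_{\sigma(i)}$. The action of $f\in G_n$ on $M^n$ is then $\alpha\mapsto\alpha\circ f^{-1}$.

A homomorphism $\theta:\Gamma\to G_n$ is therefore an *extension* of the $G$-action on $P$ to a $\Pi$-action. If $P_\theta$ is the resulting $\Pi$-set, the fixed set of $\theta$ in $M^n$ is ${\rm Map}_\Pi(P_\theta,M)$. By Lemma 2-1,

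$$
|G_n|\,a_n=\sum_\theta\chi\bigl({\rm Map}_\Pi(P_\theta,M)\bigr).
\tag{3-2}
$$

This also holds for $n=0$.

For $n\ge1$, an extension $\theta$ determines three data:

(a) the stabilizer $L\subset\Pi$ of $p_1$, which is a graph subgroup because $P$ is finite and $G$ acts freely;

(b) an injective $G$-map $\iota:\Pi/L\to P$ sending the coset $L$ to $p_1$, namely $xL\mapsto xp_1$;

(c) an extension $\theta'$ on the complement $P'$ of the image of $\iota$, which is a free $G$-set with $n-d(L)$ orbits.

Conversely, take any graph subgroup $L$, any injective $G$-map $\iota$ with $\iota(L)=p_1$, and any extension $\theta'$ on the complement. Transport the $\Pi$-action on $\Pi/L$ to the image of $\iota$, and use $\theta'$ on the rest of $P$. The result extends the given $G$-action because $\iota$ is a $G$-map. These two constructions are mutually inverse.

Fix $L$ with $d=d(L)\le n$. To specify $\iota$, we send representatives of the remaining $d-1$ free $G$-orbits of $\Pi/L$ to points in distinct $G$-orbits of $P\setminus Gp_1$. The number of choices is

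$$
(n-1)(n-2)\cdots(n-d+1)\,|G|^{d-1}=|G_{n-1}|/|G_{n-d}|.
$$

In particular every such $L$ occurs, so there are only finitely many of them.

Since $P_\theta\cong\Pi/L\sqcup P'_{\theta'}$, we have

$$
{\rm Map}_\Pi(P_\theta,M)\cong M^L\times{\rm Map}_\Pi(P'_{\theta'},M).
$$

By (3-2) for $P'$, the Euler characteristics of these spaces add up, as $\theta'$ varies, to $\chi(M^L)\,|G_{n-d}|\,a_{n-d}$. Summing over $\iota$ and $L$ gives

$$
|G_n|\,a_n=|G_{n-1}|\sum_{d(L)\le n}\chi(M^L)\,a_{n-d(L)}.
$$

This is (3-1), because $|G_n|=n\,|G|\,|G_{n-1}|$. $\square$

**Theorem 3-2.** *The exponential formulae* (1-5) *and* (1-3) *hold for every group $\Gamma$.*

**Proof.** Put

$$
A(q)=\sum_{n\ge0}a_nq^n,\qquad B(q)=\sum_L\frac{\chi(M^L)}{|G|\,d(L)}\,q^{d(L)}.
$$

The recurrence (3-1) says that $A'=B'A$. Since $A(0)=1$ and $B(0)=0$, we get $A=\exp B$, which is (1-5). By (2-2) and Lemma 2-1, the subgroups $L_\rho$ with a given domain $H$ contribute to $B$ the amount

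$$
\frac{q^{|\Gamma/H|}}{|\Gamma/H|}\cdot\frac1{|G|}\sum_{\rho:H\to G}\chi(M^{\langle\rho\rangle})
=\frac{q^{|\Gamma/H|}}{|\Gamma/H|}\,\chi^{\rm orb}_H(M;G).
$$

This gives (1-3). $\square$

## 4 Subgroups of $\Pi\times\mathbb Z$: the infinite product formula

To apply Theorem 3-2 to $\Gamma\times\mathbb Z$, we need the following case of Goursat's lemma.

**Lemma 4-1.** *Let $\Pi$ be any group. The finite index subgroups $K\subset\Pi\times\mathbb Z$ correspond bijectively to the triples $(L,k,wL)$, where $L\subset\Pi$ has finite index, $k\ge1$, and $wL\in N_\Pi(L)/L$. The correspondence is*

$$
K=\bigcup_{j\in\mathbb Z}w^jL\times\{jk\}.
\tag{4-1}
$$

*This subgroup has index $k\,|\Pi/L|$ and satisfies $K\cap\Pi=L$.*

**Proof.** Given $K$, let $L=K\cap\Pi$ be the kernel and $k\mathbb Z$ the image of the projection $K\to\mathbb Z$. Since $K$ has finite index, $L$ has finite index in $\Pi$ and we may take $k\ge1$. The elements of $K$ over $k$ form one coset $wL\times\{k\}$, and $w$ normalizes $L$ because $L$ is normal in $K$. The elements over $jk$ then form the coset $w^jL\times\{jk\}$, which proves (4-1).

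Conversely, for any triple the set (4-1) is a subgroup, since $w$ normalizes $L$, and it gives back the same triple. Its left cosets are represented exactly once by the pairs $(x,i)$, where $0\le i<k$ and $x$ runs through representatives of $\Pi/L$. $\square$

**Theorem 4-2.** *The product formulae* (1-6) *and* (1-4) *hold for every group $\Gamma$.*

**Proof.** Replacing $\Gamma$ by $\Gamma\times\mathbb Z$ replaces $\Pi$ by $\Pi\times\mathbb Z$, with $\mathbb Z$ acting trivially on $M$. In Lemma 4-1 we have $K\cap G=L\cap G$, so $K$ is a graph subgroup exactly when $L$ is. In that case

$$
d(K)=k\,d(L),\qquad M^K=(M^L)^w .
$$

By Lemma 2-1, $\chi_\Gamma(M^n;G_n)=\chi^{\rm orb}_{\Gamma\times\mathbb Z}(M^n;G_n)$. Applying (1-5) to $\Gamma\times\mathbb Z$, and then (2-1) to the action of $W(L)$ on $M^L$, we find

$$
\begin{aligned}
\log\sum_{n\ge0}q^n\chi_\Gamma(M^n;G_n)
&=\sum_L\sum_{k\ge1}\frac{q^{k\,d(L)}}{k\,|\Pi/L|}\sum_{w\in W(L)}\chi\bigl((M^L)^w\bigr)\\
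&=-\sum_L\frac{|W(L)|}{|\Pi/L|}\,\chi\bigl(M^L/W(L)\bigr)\log\bigl(1-q^{d(L)}\bigr).
\end{aligned}
$$

The subgroup $L$ has $|\Pi/L|/|W(L)|$ conjugates, and they all contribute the same term. This proves (1-6).

It remains to match the exponents with definition (1-2). Conjugation by $(u,g)\in\Pi$ carries the graph of $\rho:H\to G$ to the graph of

$$
uHu^{-1}\to G,\qquad h\mapsto g\,\rho(u^{-1}hu)\,g^{-1}.
$$

So the classes $[L]$ are indexed by a class $[H]$ together with an orbit $[\rho]\in{\rm Hom}(H,G)/(N_\Gamma(H)\times G)$.

Let $\Pi$ act on $P_\rho$ by $(u,g)p=upg^{-1}$. This action is transitive, and the stabilizer of $[1,1]$ is $L=L_\rho$. Thus $P_\rho\cong\Pi/L$, and the maps $\alpha$ used in (1-2) are the $\Pi$-maps $\Pi/L\to M$. The automorphisms of the $\Pi$-set $\Pi/L$ are the maps $xL\mapsto xwL$ with $w\in N_\Pi(L)$. Composing $\alpha$ with such a map changes $\alpha(L)\in M^L$ to $w\alpha(L)$. Hence

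$$
M^{\langle\rho\rangle}/{\rm Aut}_{\Gamma\text{-}G}(P_\rho)=M^L/W(L).
$$

The factors of (1-6) belonging to $[H]$ all have $d(L)=|\Gamma/H|$, and their exponents therefore add up to $-\chi_{[\Gamma/H]}(M;G)$. This is (1-4). $\square$

Theorems A and B are now proved.

## 5 Surface groups and conjugacy classes of subgroups

Write $j_r(\Gamma)$ for the number of index $r$ subgroups of $\Gamma$, and $u_r(\Gamma)$ for the number of their conjugacy classes.

### (i) Orientable surface groups

Let $\Gamma_{g+1}$ be the fundamental group of the closed orientable surface of genus $g+1$, where $g\ge0$. A connected $r$-fold cover of this surface has genus $rg+1$. So (1-3) becomes

$$
\sum_{n\ge0}q^n\chi^{\rm orb}_{\Gamma_{g+1}}(M^n;G_n)
=\exp\Bigl[\sum_{r\ge1}\frac{q^r}{r}\,j_r(\Gamma_{g+1})\,\chi^{\rm orb}_{\Gamma_{rg+1}}(M;G)\Bigr].
$$

This is Theorem A of [16]. Formula (1-4) for $\Gamma_{g+1}$ is Theorem A′ there, with one factor for each isomorphism class of finite connected covers.

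### (ii) The Klein bottle group

Let $\Lambda=\langle a,b\mid bab^{-1}=a^{-1}\rangle$. We argue as in Lemma 4-1, using the projection $\Lambda\to\Lambda/\langle a\rangle\cong\mathbb Z$ and the fact that each $\langle a^m\rangle$ is normal. The finite index subgroups are then listed without repetition by

$$
\langle a^m,a^jb^k\rangle,\qquad m,k\ge1,\quad 0\le j<m .
$$

Such a subgroup has index $mk$. It is isomorphic to $\mathbb Z^2$ for even $k$ and to $\Lambda$ for odd $k$. The exponent in (1-3) is therefore

$$
\sum_{m\ge1}\Bigl[\chi^{\rm orb}_{\mathbb Z^2}(M;G)\sum_{k\ \rm even}\frac{q^{mk}}k
+\chi^{\rm orb}_{\Lambda}(M;G)\sum_{k\ \rm odd}\frac{q^{mk}}k\Bigr].
$$

Summing the logarithmic series yields Theorem B of [16]:

$$
\sum_{n\ge0}q^n\chi^{\rm orb}_\Lambda(M^n;G_n)
=\prod_{m\ge1}(1-q^{2m})^{-\frac12\chi^{\rm orb}_{\mathbb Z^2}(M;G)}
\Bigl(\frac{1+q^m}{1-q^m}\Bigr)^{\frac12\chi^{\rm orb}_\Lambda(M;G)} .
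$$

### (iii) Conjugacy classes of subgroups

We count the index $m$ subgroups of $\Gamma\times\mathbb Z$ in two ways. By Lemma 4-1, each $H\subset\Gamma$ whose index $r$ divides $m$ gives $|N_\Gamma(H)/H|$ of them, so the conjugacy class of $H$ gives $r$ of them. On the other hand, those meeting $\mathbb Z$ in $r\mathbb Z$ are the preimages of the graph subgroups $L\subset\Gamma\times\mathbb Z/r\mathbb Z$ with $d(L)=m/r$. Hence

$$
j_m(\Gamma\times\mathbb Z)=\sum_{r\mid m}r\,u_r(\Gamma)
=\sum_{r\mid m}\ \sum_{|\Gamma/H|=m/r}|{\rm Hom}(H,\mathbb Z/r\mathbb Z)| .
$$

This is Theorem H of [16]. See also Mednykh [9], and [12] for subgroups of direct products in general.
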